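# A Short, Self-Contained Reduction from Directed Minimum Cut to Maximum Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischmann, Li, Saranurak and Wang recently reduced directed global minimum cut to maximum flows of total size $\widetilde O(m)$. We give a short proof of their theorem from textbook facts: the max-flow min-cut theorem, graph search, and ancestor tables. The proof invokes no arborescence-packing theorem, no algorithm for tree-respecting cuts, no approximation algorithm, and no dynamic trees.

## 1. Introduction

Let $G=(V,E)$ be a directed graph with $n\ge2$ vertices, $m\ge n$ edges, and positive integer weights $w_e\le W$, where $m,W=\mathrm{poly}(n)$. For $S\subseteq V$, let $\delta(S)$ be the set of edges entering $S$, and let $d(S)$ be their total weight. The *directed minimum cut* problem asks for a nonempty proper subset $S$ minimizing $d(S)$.

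**Previous results.** Hao and Orlin [8] solved the problem in $\widetilde O(mn)$ time. The algorithm of Cen et al. [2], with almost-linear maximum flow [1], takes $m^{1+o(1)}\min\{\sqrt n,n/m^{1/3}\}$ time. Fleischmann, Li, Saranurak and Wang [6] showed that maximum flows of total size $\widetilde O(m)$ and $\widetilde O(m)$ additional time suffice, which gives time $m^{1+o(1)}$. Theirs is the only previous proof of this theorem that I know. We prove it in the following form.

> **Theorem.** For any constant $c$, a directed minimum cut can be found with probability at least $1-n^{-c}$ using $O(\log^2 n)$ maximum-flow computations and $O((m+n\log n)\log^3 n)$ additional time. Each network has $O(m+n\log n)$ arcs and polynomially bounded integer capacities.

As usual, a maximum-flow computation with integer capacities returns an integral flow.

**What is new.** The contribution is a simpler proof. The algorithm of [6] chooses a threshold $L$ just *below* the optimum and proves that a certain flow problem is then always feasible. It uses these flows to resample a spanning tree, and passes the final tree to a separate cut algorithm.

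We run the same resampling with $L$ *above* the optimum and wait for the flow to become infeasible. An infeasible flow exhibits a cut of weight less than $L$. One inequality, (1) below, shows that this happens within $O(\log n)$ rounds. The feasibility proof and the separate cut algorithm therefore both disappear. We also replace the remaining tools by direct arguments.

| Step | In [6] | Here |
|---|---|---|
| Prove that the flow is feasible | Edmonds' packing theorem [5], the arborescence polytope, Hall's theorem | Not needed |
| Recover the cut | The 1-respecting cut algorithm of [2] | Read it off the infeasible flow |
| Choose $L$ | Quanrud's approximation [10], or binary search | Binary search |
| Compress the network | Heavy-light decomposition and segment trees; $O(m\log^2n)$ arcs | Paths of length $2^j$; $O(m+n\log n)$ arcs |
| Round the flow | Kang–Payor rounding [9], with dynamic trees | Halving along cycles |
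| Split into two trees | Edmonds' theorem and Tarjan's algorithm [11] | A short recursion, proved in full |

**Credit.** The uncompressed network, the counting argument that ends Section 3, and the step "add an edge into each vertex, split into two trees, keep one" are from [6]. Chandrasekaran and Sagar [3] adapted [6] to an undirected partition problem. They read an optimal partition off a minimum cut of a similar network and halve the excess number of tree crossings. We use directed forms of both ideas. Their proof still relies on [9] and [11].

Halving along cycles goes back to Gabow [7] and Cohen [4]. Lemma 2 is a special case of results of Edmonds [5] and Tarjan [11]. Our proof of it combines a simple colouring rule with Tarjan's divide-and-conquer on strong components [12].

## 2. The algorithm

Fix a vertex $r$. A *rooted set* is a nonempty subset of $V\setminus\{r\}$. It suffices to minimize $d$ over rooted sets, once in $G$ and once in its reverse. Indeed, if $r\in S$, the edges entering $S$ become the edges entering the rooted set $V\setminus S$ after reversal.

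Delete loops and edges into $r$. If some vertices are unreachable from $r$, they form a rooted set of weight $0$ and we are done. Otherwise $G$ has an *arborescence*, a spanning tree directed away from $r$. Every arborescence enters every rooted set at least once. For edge sets $T$ and $F$, write $T+F$ for their union with multiplicities.

**Lemma 1.** *Let $T$ be an arborescence and let $L\le\mathrm{poly}(n)$ be a power of two. One maximum flow on $O(m+n\log n)$ arcs, with $O((m+n\log n)\log n)$ further time, yields one of the following. Which case occurs does not depend on random choices.*

1. *A rooted set $S$ with $d(S)<L$.*
2. *A random set $F\subseteq E$ with $\Pr[e\in F]\le w_e/L$ for every edge $e$. In every outcome, $F$ has exactly one edge into each vertex other than $r$, and $T+F$ enters every rooted set at least twice.*

**Lemma 2.** *In case 2, the multigraph $T+F$ can be partitioned into two arborescences in $O(n\log n)$ time.*

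The lemmas are proved in Sections 3 and 4. They give the following test.

> **Test$(L)$.** Start with any arborescence $T$ and repeat the following $R$ times.
>
> - Apply Lemma 1. If it gives a rooted set, return that set and stop.
> - Otherwise split $T+F$ into two arborescences, and replace $T$ by one of them, chosen by a fair coin.
>
> If no round stops, return "none".

**Claim.** *If some rooted set has weight less than $L$, then the test returns "none" with probability at most $n2^{1-R}$.*

*Proof.* Fix a rooted set $S$ with $d(S)<L$. Put $x(T)=|T\cap\delta(S)|-1$, an integer between $0$ and $n$. Suppose that a round starting from $T$ does not stop, and let $T'$ be the tree it produces. Since $\mathbb E|F\cap\delta(S)|\le d(S)/L<1$,

$$
0\ \le\ \mathbb E[x(T')]\ =\ \frac{x(T)+\mathbb E|F\cap\delta(S)|-1}{2}\ <\ \frac{x(T)}2. \tag{1}
$$

So such a round is possible only if $x(T)\ge1$, and it at least halves $x$ in expectation.

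Let $X_i$ be the value of $x(T)$ after $i$ rounds, or $0$ if the test has already returned a set. By (1), $\mathbb E X_i\le n2^{-i}$, and round $R$ can pass without stopping only if $X_{R-1}\ge1$. Markov's inequality finishes the proof. ∎

*Proof of the Theorem.* First we extend the test to any integer threshold $\ell$ with $1\le\ell\le mW+1$. Let $L$ be the least power of two with $L\ge\ell^2$, and multiply all weights by $a=\lceil L/\ell\rceil$. Since $a\ge\ell$ and $a\ell<L+\ell$, we have $a(\ell-1)<L\le a\ell$. Thus a set has old weight less than $\ell$ exactly when it has new weight less than $L$.

Now binary search on $\ell$ and output the lightest set found. This takes $O(\log(mW))=O(\log n)$ tests. The output is optimal unless some test wrongly returns "none". By the Claim and a union bound, a suitable $R=O(\log n)$ makes the total error probability at most $n^{-c}$. There are $O(\log^2n)$ rounds in all, and Lemmas 1 and 2 bound the cost of each. ∎

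## 3. Proof of Lemma 1

**The network.** For $e\in E$, let $P(e)$ be the set of edges on the undirected path in $T$ between the ends of $e$. The network has a source $s$, a sink $t$, and the following arcs:

- $s\to u_v$ of capacity $L$, for each vertex $v\ne r$;
- $u_v\to y_e$ of capacity $w_e$, for each edge $e\in E$ with head $v$;
- $z_f\to t$ of capacity $L$, for each tree edge $f\in T$.

We add arcs of infinite capacity so that

$$
y_e\text{ can reach }z_f\quad\Longleftrightarrow\quad f\in P(e). \tag{2}
$$

To do this with few arcs, call a directed path in $T$ with $2^j$ edges a *block*. A block is determined by $j$ and its last vertex, so there are $O(n\log n)$ blocks. Give each block a node, using $z_f$ for the one-edge block $f$. Add arcs from each longer block to its two halves.

The path $P(e)$ consists of at most two directed paths, and each is the union of two possibly overlapping blocks. Add arcs from $y_e$ to these at most four blocks. Then (2) holds. The standard table of $2^j$-th ancestors finds the blocks in $O(\log n)$ time per edge.

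The network is acyclic and has $O(m+n\log n)$ arcs. Every flow has value at most $(n-1)L$, so capacity $nL$ serves as infinity. Compute a maximum flow $g$.

**Case 1: the value is less than $(n-1)L$.** Let $Z$ be the source side of a minimum $s$–$t$ cut, and put

$$
A=\{v\ne r:u_v\in Z\},\qquad D=\{f\in T:z_f\in Z\}.
$$

The undirected forest $(V,D)$ has $n-|D|$ components, and at most $n-|A|$ of them contain a vertex outside $A$. Let $C_1,\dots,C_k$ be the components contained in $A$. They are rooted sets, and $k\ge|A|-|D|$.

Suppose an edge $e$ with head $v$ enters some $C_i$. Its ends lie in different components, so $P(e)\not\subseteq D$. No infinite arc leaves $Z$, so (2) gives $y_e\notin Z$. Hence the arc $u_v\to y_e$ leaves $Z$. Counting these arcs together with the cut arcs at $s$ and $t$,

$$
(n-1)L\ >\ (n-1-|A|)L+|D|L+\sum_{i=1}^k d(C_i)\ \ge\ (n-1)L+\sum_{i=1}^k\bigl(d(C_i)-L\bigr).
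$$

So $d(C_i)<L$ for some $i$, and one scan of the edges finds such a component.

**Case 2: the value is $(n-1)L$.** Call a nonnegative integral flow a *$q$-flow* if it carries exactly $q$ units on every arc at $s$ or $t$. We ignore capacities in this definition. Thus $g$ is an $L$-flow.

Let $h$ be a $q$-flow with $q$ even. The arcs on which $h$ is odd avoid $s$ and $t$. By conservation, they meet every other node an even number of times. Ignoring directions, they therefore split into cycles. Traverse each cycle, setting $\sigma=+1$ on forward arcs and $\sigma=-1$ on backward arcs. Set $\sigma=0$ on all other arcs. Then $(h+\sigma)/2$ and $(h-\sigma)/2$ are $(q/2)$-flows. Choosing one by a fair coin gives a flow with expectation $h/2$, in linear time.

Starting from $g$ and halving $\log_2L$ times gives a $1$-flow $\hat g$ with $\mathbb E\hat g=g/L$. Let $F$ be the set of edges $e$ whose arc $u_v\to y_e$ carries flow in $\hat g$. Each $u_v$ sends exactly one unit. Hence $F$ has exactly one edge into each $v\ne r$, and $\Pr[e\in F]=g(u_v,y_e)/L\le w_e/L$.

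Finally, suppose $T+F$ enters a rooted set $S$ fewer than two times. Then $T$ enters $S$ once and $F$ does not enter it. So $T$ has $|S|-1$ edges inside $S$, which form a spanning tree of $S$, while $F$ has $|S|$ edges inside $S$. For each such $e\in F$, the path $P(e)$ lies in that spanning tree. By (2), the $|S|$ units passing through these nodes $y_e$ must reach $t$ through only $|S|-1$ arcs $z_f\to t$. Each of these arcs carries one unit, a contradiction. ∎

## 4. Proof of Lemma 2

In $H=T+F$, every vertex other than $r$ has in-degree two, and every rooted set is entered at least twice. We colour the edges red and blue so that both colours enter every vertex other than $r$ and no directed cycle is monochromatic. Following one colour backwards from any vertex must then lead to $r$, so each colour class is an arborescence.

Order the vertices so that parents in $T$ precede their children. A *piece* on a rooted set $U$ is a strongly connected graph $K$ with at least two nodes, obtained from $H[U]$ by contracting disjoint vertex sets and dropping the edges inside them. We describe a procedure $\mathrm{Colour}(K,A)$ for pieces. It assumes:

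- **(a)** $A$ consists of the first $|A|$ vertices of $U$, each is an uncontracted node of $K$, and every directed cycle of $K$ meets $A$.
- **(b)** The edges of $H$ entering $U$ are already coloured, and both colours occur among them.

The procedure colours the edges of $K$ so that *$K$ has no monochromatic directed cycle and both colours enter every node of $K$*, counting edges from outside $U$. Note that $A\ne\emptyset$, because $K$ has a cycle.

**Base case: $A=\{v\}$.** Since $v$ is first in $U$, its tree edge comes from outside $U$. By symmetry, suppose this edge is blue. Call a node a *seed* if a red edge enters it from outside $U$. By (b) there is a seed. Search $K$ from all seeds at once. Colour red the edge by which each non-seed is first reached, and colour every other edge of $K$ blue.

A red edge now enters every node. So does a blue edge:

- A seed is entered by some edge of $K$, by strong connectivity, and that edge is blue.
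- A non-seed is entered by at least two edges of $H$, and only one of them is red.

The red edges of $K$ form a forest. A blue cycle in $K$ would pass through $v$ by (a). But the only two edges entering $v$ are a red edge and the blue edge from outside $U$.

**Recursive case: $|A|\ge2$.** Let $A'$ consist of the first $\lfloor|A|/2\rfloor$ vertices of $A$. Let $K_1,\dots,K_p$ be the strong components of $K-A'$ with at least two nodes. They are pieces on sets $U_1,\dots,U_p$. Let $K'$ be the piece obtained from $K$ by contracting each $K_i$.

1. Call $\mathrm{Colour}(K',A')$. Condition (a) holds because $K'-A'$ is acyclic, and (b) is unchanged.
2. Call $\mathrm{Colour}(K_i,A\cap U_i)$ for each $i$. Condition (a) is inherited from $K$. Condition (b) holds by step 1, because $U_i$ is a node of $K'$.

Every node of $K$ is a node of $K'$ or of some $K_i$, so both colours enter it. A monochromatic cycle of $K$ would either lie in one $K_i$ or contract to a nonempty monochromatic closed walk in $K'$. Neither is possible.

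**Starting the recursion.** Each strong component of $H$ other than $\{r\}$ is entered by at least two edges. Colour one of them red and the rest blue. These edges lie on no directed cycle. Then call $\mathrm{Colour}(H[U],U)$ for each strong component $U$ with at least two vertices. This gives the required colouring of $H$.

**Running time.** Store with each node the set of colours entering it from outside its piece. A call, including the construction of its subproblems and their stored sets, then takes time linear in the number of edges of $K$. Each edge of $K$ goes to exactly one subproblem, and each subproblem receives at most $\lceil|A|/2\rceil$ vertices of $A$. Thus there are $O(\log n)$ levels of recursion, each with at most $2(n-1)$ edges in total. The running time is $O(n\log n)$. ∎
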